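\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\RP}{\mathsf{RotatingPick}}
\newcommand{\RH}{\mathsf{RotatingHalving}}
\newcommand{\E}{\mathbf{E}}

\title{Universally Strategyproof Maximin Share Allocation\\ of Chores with Ordinal Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We allocate $m$ indivisible chores to $n$ strategic agents who have additive costs and report only rankings.
Constant approximations of the maximin share (MMS) are known under strategyproofness in expectation.
We obtain them under \emph{universal} strategyproofness, where lying does not help even an agent who knows all the random bits.
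For every $m$, our polynomial-time mechanism gives all agents at most $8/5+o(1)$ times their MMS with probability $1-\exp(-\Omega(n^{1/8}))$.
No randomized ordinal algorithm, strategyproof or not, has a ratio below $3/2-o(1)$.
For the chore share, a standard lower bound on the MMS, we show that incentives asymptotically cost nothing:
the optimal ratios of universally strategyproof ordinal mechanisms and of unrestricted ordinal algorithms converge to the same limit.
We also obtain a ratio of at most $40$ for all $n$ and $m$, and a constant ratio for agents with arbitrary responsibilities.
\end{abstract}

\section{Introduction}\label{sec:intro}

The maximin share (MMS) of Budish~\cite{Budish} is a standard benchmark for dividing indivisible items.
For chores, it is the cost of an agent's worst bundle when she splits the chores into $n$ bundles as evenly as she can.
Aziz, Li and Wu~\cite{ALW} asked two questions about it.
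How well can it be approximated when agents supply only rankings?
And how well can this be done when agents may lie about those rankings?

Their two answers were far apart.
Without incentives, a picking sequence achieves $5/3$, which Feige and Huang~\cite{FH} later lowered to $8/5$.
With incentives, they obtained $O(\log(m/n))$ deterministically.
They also gave a randomized mechanism in which the expected ratio of the worst-off agent is $O(\sqrt{\log n})$.

That mechanism is strategyproof \emph{in expectation}.
So is the recent mechanism of Lin, Tao, Wu and Zhang~\cite{LTWZ}, which guarantees $1.97$ in every outcome.
Strategyproofness in expectation constrains only the probability with which each agent gets each chore.
It promises nothing about an agent who dislikes risk, or who learns the random seed before reporting.
The stronger standard notion is \emph{universal} strategyproofness~\cite{NR}, which asks for a lottery over deterministic strategyproof rules.
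To our knowledge, no constant ratio was known under this notion.
The available bounds were logarithmic: that of the deterministic rule above, and that of assigning chores uniformly at random.

\begin{quote}
\emph{Can a lottery over deterministic strategyproof rules approximate the maximin share of all agents within a constant?
Can it be as fair as the ordinal algorithms that ignore incentives?}
\end{quote}

\subsection{Our results}

We use the model and the performance measure of~\cite{ALW}.
Every chore is allocated, there is no money, instances are worst-case, and the ratio of a randomized algorithm is the expectation of the \emph{maximum} ratio over the agents.
Our upper bounds hold against the \emph{chore share} of~\cite{FH}, which never exceeds the MMS.

\paragraph{Mechanism Design Perspective.}
Our main contribution is a reduction that makes a picking sequence universally strategyproof, with a vanishing loss in its chore share guarantee.
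Applied to the sequences of Feige and Huang, it gives the following.

\begin{theorem}\label{thm:main}
There is a polynomial-time, universally strategyproof ordinal algorithm such that on every instance, with probability $1-\exp(-\Omega(n^{1/8}))$, every agent's cost is at most $8/5+O(n^{-1/8})$ times her chore share.
Its MMS ratio is at most $8/5+O(n^{-1/8})$.
The bounds do not depend on $m$.
\end{theorem}

A simpler variant has ratio at most $40$ for every $n$ and $m$ (Theorem~\ref{thm:forty}).
A constant ratio is also possible for asymmetric agents (Theorem~\ref{thm:asym}), a direction proposed in~\cite{ALW}.

\paragraph{Algorithmic Perspective.}
We show that no randomized ordinal algorithm has MMS ratio below $3/2-o(1)$ (Theorem~\ref{thm:lower}).
For the chore share our reduction is asymptotically optimal, so the two questions of~\cite{ALW} have the same answer in the limit.

\begin{theorem}\label{thm:free}
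Consider the optimal chore share ratio for $n$ agents among
(i) deterministic ordinal algorithms,
(ii) randomized ordinal algorithms, and
(iii) universally strategyproof ordinal algorithms.
As $n\to\infty$, all three converge to the same constant $\rho^*\in[3/2,8/5]$.
\end{theorem}

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\toprule
Incentive requirement & Earlier work & This paper\\
\midrule
None & $8/5$ \cite{FH} & at least $3/2-o(1)$, even if randomized\\
In expectation & $O(\sqrt{\log n})$ \cite{ALW}; $1.97$ \cite{LTWZ} & $8/5+o(1)$\\
Universal & $O(\min\{\log n,\log\frac mn\})$ \cite{ALW} & $8/5+o(1)$\\
\bottomrule
\end{tabular}
\caption{MMS ratios for chores. All entries concern ordinal algorithms, except that the $1.97$ mechanism takes cost functions as input. Its guarantee holds in every outcome, and \cite{LTWZ} also report a refinement to $15/8$. Our guarantees hold with high probability.}
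\end{table}

\paragraph{Techniques.}
A picking sequence can be manipulated because an agent returns to a pile that she has already altered.
We split the chores at random into many \emph{lanes}, run a copy of the sequence in each, and rotate the agents so that each of an agent's turns falls in a different lane.
Each lane is a representative sample for every agent, so her turns yield almost the same ranks as in the original sequence.

Sampling errors are harmless except near rank $n$, since an agent who gets two of her $n$ worst chores may pay twice her share.
If all agents have the same $n$ worst chores, each must therefore get \emph{exactly} one of them.
We achieve this by merging the lanes into two piles, from which $o(n)$ agents pick in opposite orders.
The sampling errors of the two piles then cancel exactly.

\paragraph{Organization.}
Section~\ref{sec:model} sets up the model.
Section~\ref{sec:ordinal} treats ordinal algorithms without incentives, and Section~\ref{sec:sp} gives the mechanisms.
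Section~\ref{sec:related} reviews related work, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Model and Preliminaries}\label{sec:model}

There are $n$ agents and a set $M$ of $m$ chores.
An allocation is a partition $(X_1,\dots,X_n)$ of $M$.
Agent $i$ has a nonnegative additive cost function $c_i$ and a strict ranking of $M$ consistent with it.
Let $W_i(r)$ be the set of her $r$ worst chores, with $W_i(r)=M$ for $r\ge m$.
Let $c_i^{(r)}$ be the cost of her $r$-th worst chore, with $c_i^{(r)}=0$ for $r>m$.
Her \emph{favorite} chore in a set is the one she ranks as least costly.
We write $[t]=\{1,\dots,t\}$ and $(x)_+=\max\{x,0\}$.

\paragraph{Shares.}
The maximin share and the chore share~\cite{FH} of agent $i$ are
\[
\MMS_i=\min_{(X_1,\dots,X_n)}\max_j c_i(X_j),
\qquad
\CS_i=\max\Big\{c_i^{(1)},\; c_i^{(n)}+c_i^{(n+1)},\; \frac{c_i(M)}{n}\Big\}.
\]
Each of the three terms is a lower bound on $\MMS_i$, the middle one by the pigeonhole principle.
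Hence $\CS_i\le\MMS_i$.

\paragraph{Ordinal Algorithm.}
An ordinal algorithm maps the reported rankings, and possibly a random seed, to an allocation.
Its \emph{MMS ratio} for $n$ agents is the supremum of
\[
\E\Big[\max_i \frac{c_i(X_i)}{\MMS_i}\Big]
\]
over all $m$, all rankings and all consistent costs, where $0/0=0$.
Its \emph{chore share ratio} is defined in the same way with $\CS_i$.
The chore share ratio is at least the MMS ratio.
It is at most $n$, since $c_i(M)\le n\,\CS_i$.

\paragraph{Strategyproof Algorithm.}
A deterministic ordinal algorithm is strategyproof if no agent can lower her cost by reporting a false ranking, whatever her cost function and the other reports.
A randomized algorithm is \emph{universally strategyproof} if its seed is drawn independently of the reports and every value of the seed gives a strategyproof deterministic algorithm.
This implies strategyproofness in expectation.

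\paragraph{Probabilistic Tools.}
We use the following Chernoff bound.
If $S$ is a sum of independent $[0,1]$-valued variables, $\E S\le\mu$ and $0<\eta\le1$, then $\Pr[S\ge(1+\eta)\mu]\le e^{-\eta^2\mu/3}$.
We also need to bound the cost of a random bundle once its worst chores are removed.

\begin{lemma}\label{lem:deal}
Let $D$ contain each chore independently with probability $p$.
Let $D'$ be what remains of $D$ after agent $i$ removes her $q$ worst chores from it, or all of them if $|D|<q$.
Let $\eta,Q>0$ and $\theta\ge(1+\eta)p$, and let $R\ge0$ be an integer with $\theta R\le q-Q$.
With probability at least $1-(1+\eta)^{-Q}$, every cost function consistent with her ranking satisfies
\[
c_i(D')\le\theta\sum_{r>R}c_i^{(r)}.
\]
\end{lemma}

\begin{proof}
Let $N_r=|D\cap W_i(r)|$.
Since $1+\eta p\le e^{\eta p}\le(1+\eta)^{(1+\eta)p}$, the sequence $(1+\eta)^{N_r-\theta r}$ is a nonnegative supermartingale starting at $1$.
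By the maximal inequality, with probability at least $1-(1+\eta)^{-Q}$ we have $N_r\le\theta r+Q$ for all $r$.
In that case $|D'\cap W_i(r)|=(N_r-q)_+\le\theta(r-R)_+$.
Summation by parts gives
\[
c_i(D')=\sum_{r\ge1}\big(c_i^{(r)}-c_i^{(r+1)}\big)\,|D'\cap W_i(r)|\le\theta\sum_{r>R}c_i^{(r)}.\qedhere
\]
\end{proof}

\section{Approximating Shares with Ordinal Preferences}\label{sec:ordinal}

Incentives play no part in this section.
We describe ordinal algorithms by objects called templates, which Section~\ref{sec:sp} will implement truthfully.
We then prove limits that hold for all randomized ordinal algorithms.

\subsection{Loads and Templates}

Let $Y_k$ be the set of nonnegative, nonincreasing, finitely supported sequences $y=(y_1,y_2,\dots)$ with
\[
y_1\le1,\qquad y_{k+1}\le\tfrac12,\qquad \sum_t y_t\le k.
\]
Every sorted cost vector whose chore share for $k$ agents is at most $1$ lies in $Y_k$.
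For a set $P$ of positive integers, write $y(P)=\sum_{t\in P}y_t$ and define its \emph{load} as $L_k(P)=\sup_{y\in Y_k}y(P)$.
Testing with $\mathbf 1_{[k]}$ and $\frac{k}{2t}\mathbf 1_{[t]}$ gives
\begin{equation}\label{eq:count}
|P\cap[k]|\le L_k(P),\qquad |P\cap[t]|\le \frac{2t}{k}\,L_k(P)\quad\text{for } t\ge k.
\end{equation}

A \emph{$(k,\rho)$-template} is a map $\pi:\{1,2,\dots\}\to[k]$ such that $\pi(a)=a$ and $L_k(\pi^{-1}(a))\le\rho$ for every $a\in[k]$.
We call the elements of $[k]$ \emph{roles}, and think of role $\pi(t)$ as receiving the $t$-th worst chore.
The next lemma builds a template from an allocation that misses a few chores.

\begin{lemma}\label{lem:repair}
Let $T\ge k$, $\delta\le1/20$ and $\rho<2$.
Suppose we have at most $k$ disjoint subsets of $[T]$, each with $L_k\le\rho$, whose union misses at most $\delta t$ elements of $[t]$ whenever $k\le t\le T$.
Then one can construct a periodic $(k',\rho+O(\delta+k/T))$-template with $k/2\le k'\le k$, in time polynomial in $T$.
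\end{lemma}

\begin{proof}
By~\eqref{eq:count}, each set has at most one element in $[k]$.
So $k'\ge(1-\delta)k$ sets have exactly one.
Delete the other sets, of which there are at most $\delta k$.
By~\eqref{eq:count} again, at most $5\delta t$ elements of $[t]$ are now missed, for $k\le t\le T$.

Let $t_1<\dots<t_{T'}$ be the covered elements.
Then $T'\ge3T/4$, and $t_1,\dots,t_{k'}$ are the covered elements of $[k]$.
Name the sets $P_1,\dots,P_{k'}$ so that $t_a\in P_a$.
Put $\pi(j)=a$ when $t_j\in P_a$, and extend $\pi$ with period $T'$.

First let $y\in Y_{k'}$ be supported on $[T']$.
With $t_0=0$, define $z_t=y_j$ for $t_{j-1}<t\le t_j$, and $z_t=0$ for $t>t_{T'}$.
Then $z$ is nonincreasing, $z_1\le1$ and $z_{k+1}\le1/2$.
The number of missed elements of $[t_j]$ is $t_j-j\le5\delta(t_j+k)$, so $t_j\le(j+5\delta k)/(1-5\delta)$.
Therefore
\[
\sum_tz_t=\sum_{j\le T'}t_j(y_j-y_{j+1})\le\frac{\sum_jy_j+5\delta k}{1-5\delta}\le\alpha k,
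\qquad\text{where }\alpha=\frac{1+5\delta}{1-5\delta}.
\]
Thus $z/\alpha\in Y_k$, and $y(\pi^{-1}(a))=z(P_a)\le\alpha\rho$.

For a general $y\in Y_{k'}$, put $\tilde y_j=\sum_{l\ge0}y_{j+lT'}$ for $j\in[T']$, and $\tilde y_j=0$ for $j>T'$.
This sequence is nonincreasing and gives each role the same total as $y$.
For $l\ge1$, the entry $y_{j+lT'}$ is at most the average of $y$ over the preceding period.
Hence $\tilde y_j\le y_j+k'/T'$, and $\tilde y/(1+2k'/T')\in Y_{k'}$.
Every role therefore has load at most $\alpha\rho(1+2k'/T')=\rho+O(\delta+k/T)$.
\end{proof}

\subsection{Upper Bounds}

We use one result from the fair division literature.

\begin{theorem}[Feige and Huang {\cite[Theorem 2 and Corollary 3]{FH}}]\label{thm:FH}
Given $k$ and $T$, one can compute in polynomial time a partition of $[T]$ into $k$ sets with the following property.
For every nonincreasing cost vector $y$ on $[T]$, each set costs at most $8/5$ times the chore share of $y$ for $k$ agents.
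\end{theorem}

\begin{lemma}\label{lem:eightfifths}
For $k\ge80$, a $(k',8/5+O(1/k))$-template with $k/2\le k'\le k$ can be computed in time polynomial in $k$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:FH} with $T=k^2$, and delete the set containing $k$.
For $k\le t\le T$ the vector $\frac{k}{2t}\mathbf 1_{[t]}$ has chore share at most $1$, so the deleted set has at most $4t/k$ elements in $[t]$.
Given $y\in Y_k$, restrict it to $[T]$ and lower $y_k$ to $y_{k+1}$.
The result has chore share at most $1$, and the cost of each remaining set is unchanged.
So these sets have load at most $8/5$.
Now apply Lemma~\ref{lem:repair} with $\delta=4/k$.
\end{proof}

\subsection{Lower Bounds}

From a randomized algorithm we can extract a single allocation that is good for almost all agents.

\begin{lemma}\label{lem:extract}
Fix either of the two shares.
Suppose a randomized ordinal algorithm for $k$ agents has ratio at most $\rho\le2$.
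Let $0<\varepsilon\le1$, and let $\mathcal F$ be a family of $F$ nonincreasing cost vectors on $[T]$, each with share at most $1$.
Then $[T]$ has a partition $(P_1,\dots,P_k)$ such that
\begin{enumerate}
\item[(a)] $y(P_i)\le2F$ for all $i$ and all $y\in\mathcal F$;
\item[(b)] all but at most $F\ln(3/\varepsilon)$ agents $i$ are \emph{good}, meaning that $y(P_i)\le\rho+\varepsilon$ for all $y\in\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let all agents rank the chores $1,\dots,T$ from worst to best.
Draw their cost vectors $y^1,\dots,y^k$ independently and uniformly from $\mathcal F$.
The algorithm's output is independent of these draws, so some fixed partition satisfies $\E[\max_iy^i(P_i)]\le\rho$.
Since $\Pr[y^i=y]=1/F$, this gives (a).
If $B$ agents are not good, the maximum exceeds $\rho+\varepsilon$ with probability at least $1-e^{-B/F}$.
Hence $e^{-B/F}\ge\varepsilon/(\rho+\varepsilon)\ge\varepsilon/3$, which is (b).
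\end{proof}

The next bound is known for deterministic algorithms~\cite{LSV,FH}.
Our proof adapts the deterministic counting argument so that it tolerates the exceptional agents of Lemma~\ref{lem:extract}.

\begin{theorem}\label{thm:lower}
For every $\rho<3/2$ and all sufficiently large $n$, no randomized ordinal algorithm for $n$ agents has MMS ratio at most $\rho$.
\end{theorem}

\begin{proof}
Suppose such algorithms exist for arbitrarily large $n$, and take $m=n^2$.
Let $J$ consist of $n$ and the multiples of $\Delta=\lceil n^{3/4}\rceil$ in $[0,n]$.
For $j\in J$ define three cost vectors:
\begin{itemize}
\item $A_j$ has $j$ entries $1$, then $2(n-j)$ entries $1/2$, and then zeros;
\item $B_j$ has $j$ entries $1$, and all later entries equal $(n-j)/(n^2+n)$;
\item $C_j$ has $2j$ entries $1/2$, and all later entries equal $(n-j)/(n^2+n)$.
\end{itemize}
Each has MMS at most $1$.
Indeed, the leading entries fill $j$ bundles, and the remaining positive entries can be spread evenly over the other $n-j$ bundles.
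Apply Lemma~\ref{lem:extract} to these $F=O(n^{1/4})$ vectors, with a fixed $\varepsilon$ such that $\rho+\varepsilon<3/2$.

There are $O(n^{1/4})$ agents who are not good.
By part (a) for $A_0$ and $B_0$, together they hold $o(n)$ chores of $[2n]$ and $o(n^2)$ chores overall.
By $A_n$, $A_0$ and $B_0$, a good agent holds at most one chore of $[n]$, at most two of $[2n]$, and $O(n)$ overall.
Hence all but $o(n)$ agents $i$ are good and hold exactly one chore $a_in\in[n]$ and exactly one chore $a'_in\in[2n]\setminus[n]$.
We restrict attention to these agents.

Let $j$ be the least element of $J$ with $j\ge a_in$.
As $A_j(P_i)<3/2$, we have $a'_in>2n-j$, and so $a_i+a'_i\ge2-\Delta/n$.
On the other hand, $\sum_i(a_i+a_i')\le(1+\dots+2n)/n=2n+1$.
After setting aside $o(n)$ more agents, we therefore have $a'_i=2-a_i+o(1)$ uniformly in $i$.

Put $\lambda_i=|P_i|/n=O(1)$.
The inequality $B_j(P_i)<3/2$ gives $\lambda_i(1-a_i)\le1/2+o(1)$.
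Let $j'$ be the least element of $J$ with $j'\ge a'_in/2$.
Then $C_{j'}(P_i)<3/2$ gives $\lambda_i(1-a_i'/2)\le1/2+o(1)$, that is, $\lambda_ia_i\le1+o(1)$.
The agents set aside hold $o(n^2)$ chores, and the numbers $a_in$ are distinct elements of $[n]$.
Thus
\[
1-o(1)\le\frac1n\sum_i\lambda_i\le\int_0^1\frac{da}{\max\{2-2a,\,a\}}+o(1)=\frac12\ln3+\ln\frac32+o(1).
\]
This is a contradiction, because $\frac12\ln3+\ln\frac32<0.96$.
\end{proof}

Define $\rho^*$ as the limit inferior, as $n\to\infty$, of the optimal chore share ratio of randomized ordinal algorithms for $n$ agents.
Theorem~\ref{thm:lower} gives $\rho^*\ge3/2$.
The picking sequences of~\cite{FH} give $\rho^*\le8/5$.
We now show that randomized algorithms asymptotically do no better than templates.

\begin{lemma}\label{lem:complete}
For every $\gamma>0$ there are $(k',\rho^*+\gamma)$-templates with $k'$ arbitrarily large.
\end{lemma}

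\begin{proof}
Fix a large even integer $\lambda$ and put $\varepsilon=1/\lambda$.
Take $k$, arbitrarily large in terms of $\lambda$, for which some randomized ordinal algorithm has chore share ratio at most $\rho^*+\varepsilon$.
Let $T=\lambda k$.
Cut $\{1,\dots,k-1\}$ and $\{k+1,\dots,T\}$ into at most $2\lambda^2+2$ intervals of at most $\varepsilon k$ elements each.

For $y\in Y_k$ define $\hat y$ on $[T]$ as follows.
On each interval, $\hat y$ equals the first entry of $y$ in that interval, rounded up to a multiple of $\varepsilon^2$.
Also $\hat y_k=\hat y_{k+1}$.
Then $\hat y$ is nonincreasing, and $\hat y_t\ge y_t$ for $t\ne k$.
Since $1/2$ is a multiple of $\varepsilon^2$, we have $\hat y_1\le1$ and $\hat y_k+\hat y_{k+1}\le1$.
Flattening the intervals adds at most $\varepsilon k\,y_1$ to the total, and rounding adds at most $\varepsilon^2T=\varepsilon k$.
So the vectors $\hat y/(1+2\varepsilon)$ have chore share at most $1$.
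Their number $F$ is bounded in terms of $\lambda$ alone.

Apply Lemma~\ref{lem:extract} to this family.
Delete the set containing $k$ and the sets of the agents who are not good.
Every remaining set has load at most $(1+2\varepsilon)(\rho^*+2\varepsilon)<2$.
There are $O_\lambda(1)$ deleted sets, and by part (a) each has load at most $1+2F(1+2\varepsilon)=O_\lambda(1)$.
By~\eqref{eq:count}, Lemma~\ref{lem:repair} applies with $\delta=O_\lambda(1/k)$.
It gives a template with at least $k/2$ roles and load $\rho^*+O(\varepsilon)+O_\lambda(1/k)$.
\end{proof}

\section{Universally Strategyproof Maximin Share Allocations}\label{sec:sp}

An agent who visits the same pile twice may gain by lying.

\begin{example}
Agents $1,2,1$ pick in this order from $\{e,f,h\}$.
Agent $1$ has costs $1,2,9$ for these chores.
Agent $2$ likes $f$ best and $h$ next.
If agent $1$ is truthful, she gets $\{e,h\}$.
If she takes $f$ first, she gets the cheaper bundle $\{e,f\}$.
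\end{example}

Our mechanisms avoid such return visits, and are built from the following step.
In a \emph{turn of height $h$} on a pile $Z$, the agent takes her reported favorite chore from $Z$ if $|Z|\ge h$.
Otherwise she takes nothing.

\begin{lemma}\label{lem:turn}
\begin{enumerate}
\item[(a)] A pile with at most $h$ chores has at most $h-1$ chores after a turn of height $h$.
\item[(b)] If a pile has fewer than $h$ chores of $W_i(r)$, then a truthful agent $i$ takes no chore of $W_i(r)$ in a turn of height $h$.
\item[(c)] Suppose an agent's bundle is a disjoint union of pieces, each consisting of some number of her reported favorites from some set. If these sets and numbers do not depend on her report, then she cannot gain by lying.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate.
For (b), if her favorite lies in $W_i(r)$ then the whole pile does, so the pile has fewer than $h$ chores.
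For (c), the true ranking minimizes the cost of every piece, and costs are additive.
\end{proof}

\subsection{A Constant Ratio for Every Number of Agents}

We first present the rotation idea in its simplest form.

\paragraph{$\RH$.}
If $n\le40$, output a fixed allocation.
Otherwise let $K=\lceil\log_2(4\log_2n)\rceil$, $q=2^K$, $b=\lfloor n/K\rfloor$ and $n'=Kb$.
Place $b$ agents in each \emph{lane} $\ell\in\mathbb Z_K$.
The other agents get nothing.
\begin{itemize}
\item Deal each chore independently and uniformly to one of the $n'$ placed agents.
Each agent moves the $q$ worst chores dealt to her (all of them, if there are fewer) to the pile of her lane, and keeps the rest.
\item Process the pile of lane $\ell$ in steps $t=K-1,\dots,1$, using turns of heights $qb,qb-1,\dots,1$.
Step $t$ is performed by the agents of lane $\ell+t$ in a fixed order.
Each has $2^t$ consecutive turns if $t\ge2$, and $4$ consecutive turns if $t=1$.
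\end{itemize}

\begin{theorem}\label{thm:forty}
$\RH$ is universally strategyproof, and its chore share ratio is at most $40$ for all $n$ and $m$.
\end{theorem}

\begin{proof}
Assume $n>40$, since otherwise the claim is trivial.
Each pile starts with at most $qb$ chores and is emptied, by Lemma~\ref{lem:turn}(a).
An agent never picks from her own lane, and her turns in any other lane are consecutive.
So Lemma~\ref{lem:turn}(c) applies for every outcome of the deal.

Fix a placed agent $i$ and scale her costs so that $\CS_i=1$.
Let $t\ge2$.
Except with probability $\exp(-2^{t-1}b/3)$, the lane in which she performs step $t$ is dealt at most $2^tb$ chores of $W_i(2^{t-1}n')$.
Her turns there have height above $2^tb$.
By Lemma~\ref{lem:turn}(b), they then cost her at most
\[
2^t\,c_i^{(2^{t-1}n'+1)}\le\frac4{n'}\sum_{2^{t-2}n'<r\le2^{t-1}n'}c_i^{(r)}.
\]
Next apply Lemma~\ref{lem:deal} with $\eta=1$, $Q=q/2$, $\theta=2/n'$ and $R=2^{K-2}n'$.
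Except with probability $2^{-q/2}\le n^{-2}$, the chores she keeps from the deal cost at most $\frac2{n'}\sum_{r>R}c_i^{(r)}$.
These ranges of $r$ are disjoint, and step $1$ costs at most $4$.
Her total is thus at most $4+4n/n'$.

By a union bound, the ratio is at most $4+4n/n'+n^2(2e^{-2b/3}+n^{-2})$.
For $n>40$ we have $b\ge8$ and $K\le5b/8$.
(For $n\le256$ we have $K=5$, and for larger $n$ we have $n>2^{2^{K-3}}\ge2K^2$.)
Hence $n/n'\le9/8$ and $n\le\frac58b(b+1)$.
The function $2\big(\frac58b(b+1)\big)^2e^{-2b/3}$ decreases for $b\ge8$ and is below $20$ at $b=8$.
So the ratio is below $30$ when $n>40$.
\end{proof}

\subsection{Implementing an Arbitrary Template}

Let $s=\lfloor n^{1/8}\rfloor\ge10$, and let $\pi$ be a $(k,\rho)$-template with $k\le s$.
Set
\[
\eta=\frac1s,\quad T=ks^3,\quad b=\Big\lfloor\frac{(1-\eta)n}{2kT}\Big\rfloor,\quad w=2Tb,\quad g=kTb,\quad d=n-2g.
\]
Since $2kT\le2s^5\le\eta n$, we have
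\begin{equation}\label{eq:params}
\eta n\le d\le2\eta n,\qquad kw=2g\ge(1-2\eta)n,\qquad b\ge0.4\,s^3.
\end{equation}

\paragraph{Labels.}
There are two \emph{sides} $x\in\{0,1\}$.
Side $x$ has $T$ \emph{lanes} $(x,\ell)$, indexed by $\ell\in\mathbb Z_T$.
For every lane $(x,\ell)$ and role $a\in[k]$, we give $b$ agents the label $(x,\ell,a)$.
These $2g$ agents are called \emph{regular}, and $w$ of them have each role.
The other $d$ agents are \emph{balancers}, numbered $1,\dots,d$.
All labels are fixed before the agents report.
We also fix integers $e_\ell\in\{\lfloor d/T\rfloor,\lceil d/T\rceil\}$ with $\sum_{\ell\in\mathbb Z_T}e_\ell=d$.

\paragraph{Dealing Probabilities.}
For each role $a$, let
\[
q_a=|\pi^{-1}(a)\cap[T]|,\qquad u_a=(q_a-s^2)_+,\qquad U=\sum_{a\in[k]}u_a,\qquad p_a=\frac{u_a}{wU}.
\]
Then $\sum_aq_a=T$ and $U\ge T-ks^2=(1-\eta)T$.
The numbers $p_a$ sum to $1/(2T)$ over the agents of one lane, and to $1$ over all regular agents.

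\paragraph{$\RP$.}
The mechanism is Algorithm~\ref{alg:RP}.
Its only random step is the deal, which ignores the reports.
Agents who share a range of heights are matched to those heights in a fixed order.

\begin{algorithm}[htbp]
\caption{$\RP$ Algorithm.\label{alg:RP}}
\textbf{Deal.} Give each chore independently to a regular agent, choosing each agent of role $a$ with probability $p_a$. Let $D_i$ be the set dealt to agent $i$.

\textbf{Phase 1.} Each agent $i$ with label $(x,\ell,a)$ moves her $q_a$ worst chores of $D_i$ (all of them, if there are fewer) to the pile $Z_{x,\ell}$. She keeps the rest.

\textbf{Phase 2.} For each lane $(x,\ell)$ and for $t=T,T-1,\dots,k+1$, the $b$ agents with label $(x,\ell+t-k,\pi(t))$ have one turn each on $Z_{x,\ell}$. The heights are $e_\ell+tb,\dots,e_\ell+(t-1)b+1$.

\textbf{Phase 3.} For each side $x$, merge its piles into one pile $Z_x$. The balancers have one turn each on $Z_x$, with heights $g+d,\dots,g+1$. Balancer $j$ has height $g+j$ on $Z_0$ and height $g+d+1-j$ on $Z_1$.

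\textbf{Phase 4.} For each side $x$ and for $a=k,k-1,\dots,1$, the $Tb$ agents of role $a$ on the \emph{other} side $1-x$ have one turn each on $Z_x$. The heights are $aTb,\dots,(a-1)Tb+1$.
\end{algorithm}

\begin{theorem}[Reduction]\label{thm:reduction}
$\RP$ allocates every chore and is universally strategyproof.
For every profile of rankings, with probability at least $1-3n^2e^{-s/10}$ its output satisfies
\[
c_i(X_i)\le\Big(1+\frac{10}s+\frac1k\Big)\max\Big\{\rho,\frac32\Big\}\cdot\CS_i
\]
for all agents $i$ and all cost functions consistent with the rankings.
\end{theorem}

The theorem follows from the next four lemmas.

\begin{lemma}\label{lem:sp}
For every outcome of the deal, $\RP$ allocates all chores and is strategyproof.
\end{lemma}

\begin{proof}
After Phase 1, each pile $Z_{x,\ell}$ has at most $b\sum_aq_a=Tb$ chores.
By Lemma~\ref{lem:turn}(a), it has at most $e_\ell+kb$ after Phase 2.
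So $Z_x$ starts with at most $d+g$ chores, and the turns of heights $g+d,\dots,1$ empty it.

Consider an agent $i$ with label $(x,\ell,a)$.
We check Lemma~\ref{lem:turn}(c) for each piece of her bundle.
In Phase 1 she keeps her $(|D_i|-q_a)_+$ reported favorites from the fixed set $D_i$.

In Phase 2 she has one turn in lane $(x,\ell-(t-k))$ for each $t\in\{k+1,\dots,T\}$ with $\pi(t)=a$.
Since $0<t-k<T$, these lanes are distinct from each other and from her own.
The pile she meets in such a lane is determined by the deal, the reports of that lane's agents, and the reports of the agents with earlier turns there.
She is none of these agents.

In Phase 4 she has one turn on $Z_{1-x}$, and this is her first action on any chore dealt to side $1-x$.
So this pile is also independent of her report.

Finally, a balancer acts exactly once on each side, and no chore passes from a pile of one side to a pile of the other.
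Thus Lemma~\ref{lem:turn}(c) applies to balancers as well.
\end{proof}

From now on all agents are truthful.
An agent with $\CS_i=0$ has zero cost, so we scale costs to have $\CS_i=1$.
Then $c_i^{(1)}\le1$, $c_i^{(n+1)}\le1/2$ and $c_i(M)\le n$.

\begin{lemma}\label{lem:balancer}
For every outcome of the deal, each balancer has cost at most $3/2$.
\end{lemma}

\begin{proof}
Let agent $i$ be balancer $j$.
She takes at most two chores.
Suppose she takes two chores of $W_i(n)$.
By Lemma~\ref{lem:turn}(b), the two sides were then dealt at least
\[
(g+j)+(g+d+1-j)=n+1
\]
chores of $W_i(n)$, which is impossible.
Her cost is therefore at most $c_i^{(1)}+c_i^{(n+1)}\le3/2$.
\end{proof}

To treat the regular agents, let $M_{x,\ell}$ be the set of chores dealt to the agents of lane $(x,\ell)$, and put
\[
v=\lfloor(1-2\eta)w\rfloor,\qquad \tau_i=\frac1{Tv}\sum_{r>Tv}c_i^{(r)}.
\]

\begin{lemma}\label{lem:event}
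With probability at least $1-3n^2e^{-s/10}$, the following hold for every regular agent $i$, every lane $(x,\ell)$ of either side, and every $t\in[T]$.
\begin{enumerate}
\item[(E1)] $|M_{x,\ell}\cap W_i((t-1)v)|\le(t-1)b$.
\item[(E2)] $|M_{x,\ell}\cap W_i(n)|\le kb+e_\ell$.
\item[(E3)] If $i$ has role $a$, then the chores she keeps in Phase 1 cost at most $q_a\tau_i$, for every consistent cost function.
\end{enumerate}
\end{lemma}

\begin{proof}
Each chore lies in $M_{x,\ell}$ independently with probability $1/(2T)$.

Statement (E1) is trivial for $t=1$.
For $t\ge2$, the mean of the count is at most $\mu=(1-2\eta)(t-1)b$.
Here $(1+\eta)\mu\le(t-1)b$, and $\mu\ge0.3s^3$ by~\eqref{eq:params}.
So (E1) fails with probability at most $e^{-\eta^2\mu/3}\le e^{-s/10}$.

In (E2) the mean is at most $\mu=n/(2T)\ge b$, and
\[
(1+\eta)\mu\le\frac{n+d}{2T}=kb+\frac dT.
\]
The count is an integer and $e_\ell\ge\lfloor d/T\rfloor$.
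So (E2) also fails with probability at most $e^{-s/10}$.

In (E3), if $u_a=0$ then $D_i$ is empty.
Otherwise $q_a=u_a+s^2$.
We have $wU/(1+\eta)\ge(1-2\eta)wT\ge Tv$, so $\theta=u_a/(Tv)$ is at least $(1+\eta)p_a$.
Apply Lemma~\ref{lem:deal} with this $\theta$, $Q=s^2$ and $R=Tv$.
It bounds the cost by $u_a\tau_i\le q_a\tau_i$, except with probability $(1+1/s)^{-s^2}\le2^{-s}$.

There are at most $2T^2+1\le3n$ nontrivial events per agent, since $T\le s^4$.
A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:regular}
If (E1)--(E3) hold, each regular agent has cost at most $(1+10\eta+1/k)\rho$.
\end{lemma}

\begin{proof}
Let agent $i$ have role $a$.
Her turns correspond to the $q_a$ positions $t\in\pi^{-1}(a)\cap[T]$.
Position $t=a$ is her turn in Phase 4, and each position $t>k$ is a turn in Phase 2.
Define
\[
f_t=\begin{cases}
c_i^{((t-1)v+1)} & \text{if } t\le k,\\[2pt]
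\min\big\{c_i^{((t-1)v+1)},\,1/2\big\} & \text{if } k<t\le T.
\end{cases}
\]
We claim that her turn for position $t$ costs at most $f_t$.
If $t>k$ and the turn is on $Z_{x,\ell}$, then its height exceeds $e_\ell+(t-1)b\ge e_\ell+kb$.
By (E1), (E2) and Lemma~\ref{lem:turn}(b), any chore she takes lies outside both $W_i((t-1)v)$ and $W_i(n)$.
If $t=a$, the height exceeds $(a-1)Tb$.
Summing (E1) over the $T$ lanes that formed the pile shows that any chore she takes lies outside $W_i((a-1)v)$.
This proves the claim.

Put $y_t=f_t+\tau_i$ for $t\le T$, and $y_t=0$ for $t>T$.
The claim and (E3) give
\[
c_i(X_i)\le y(\pi^{-1}(a)).
\]
It remains to show that $y$ almost belongs to $Y_k$.
It is nonincreasing.
By~\eqref{eq:params} we have $v\ge(1-3\eta)w$ and $kv\ge(1-5\eta)n$.
Hence $n/v\le(1+10\eta)k\le2k$, and $\tau_i\le n/(Tv)\le2/s^3\le\eta$.
So $y_1\le1+\eta$ and $y_{k+1}\le(1+2\eta)/2$.
For $t\ge2$, the number $f_t$ is at most the average of $c_i^{(r)}$ over $(t-2)v<r\le(t-1)v$.
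Therefore
\[
\sum_ty_t\le1+\frac1v\sum_{r\le(T-1)v}c_i^{(r)}+\frac1v\sum_{r>Tv}c_i^{(r)}\le1+\frac nv\le\Big(1+10\eta+\frac1k\Big)k.
\]
Thus $y/(1+10\eta+1/k)\in Y_k$, and the lemma follows from $L_k(\pi^{-1}(a))\le\rho$.
\end{proof}

This completes the proof of Theorem~\ref{thm:reduction}.
We can now derive the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s\ge80$, Lemma~\ref{lem:eightfifths} provides a $(k,8/5+O(1/s))$-template with $s/2\le k\le s$.
Run $\RP$ with it, which takes polynomial time.
Theorem~\ref{thm:reduction} gives the high-probability bound.
The failure event adds at most $n\cdot3n^2e^{-s/10}=O(1/s)$ to the ratio.
For the finitely many $n$ with $s<80$, use $\RH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Classes (i) and (iii) are contained in class (ii).
By the definition of $\rho^*$, each of the three optimal ratios therefore has limit inferior at least $\rho^*$.

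Fix $\gamma>0$.
Lemma~\ref{lem:complete} gives a $(k,\rho^*+\gamma)$-template with $k\ge1/\gamma$, and Theorem~\ref{thm:reduction} applies to it for all large $n$.
Since $\rho^*\ge3/2$, the resulting universally strategyproof algorithm has ratio at most $(1+\gamma)(\rho^*+\gamma)+o(1)$.
This bounds the ratios of classes (ii) and (iii).
For class (i), note that for large $n$ every profile of rankings has a deal for which the conclusion of Theorem~\ref{thm:reduction} holds.
Choosing such a deal for each profile defines a deterministic ordinal algorithm with the same bound.
Letting $\gamma\to0$ finishes the proof.
\end{proof}

\subsection{Asymmetric Agents}

Now let the agents have public responsibilities $\beta_i>0$ with $\sum_i\beta_i=1$.
We use the benchmark
\[
S_i=\max\{c_i^{(1)},\,\beta_i\,c_i(M)\}.
\]
It is at most the anyprice share of Babaioff, Ezra and Feige~\cite{BEF}; see~\cite{FH}.
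The next theorem therefore applies to that share too.

\begin{theorem}\label{thm:asym}
There is a polynomial-time, universally strategyproof ordinal algorithm with $\E[\max_ic_i(X_i)/S_i]=O(1)$, where the constant is independent of $n$, $m$ and the responsibilities.
\end{theorem}

\begin{proof}
For $j\ge0$, let $N_j=\{i:2^{-j-1}<\beta_i\le2^{-j}\}$ and $n_j=|N_j|$.
Call class $j$ \emph{active} if $n_j\ge2^{j/2}/8$.
The inactive classes receive nothing.
Their total responsibility is at most $\frac18\sum_{j\ge0}2^{-j/2}<\frac12$.
Send each chore independently to an active class, chosen with probability proportional to the total responsibility of the class.
Then run the algorithm of Theorem~\ref{thm:main} within each active class.
This is universally strategyproof.

Let $i$ belong to an active class $j$, and scale so that $S_i=1$.
A chore goes to class $j$ with probability at most $2n_j2^{-j}\le4n_j\beta_i$.
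Her cost for all chores sent to the class thus has mean at most $4n_j$, and it exceeds $8n_j$ with probability at most $e^{-n_j}$.
If it does not, her chore share within the class is at most $8$.

Hence there is a constant $n_0$ with the following property.
If $n_j\ge n_0$, then all agents of class $j$ have ratio at most $16$, except with probability $\exp(-\Omega(n_j^{1/8}))$.
Moreover, in every outcome and for every active class, the ratio of $i\in N_j$ is at most $1/\beta_i\le2^{j+1}\le128n_j^2$.
The expected maximum ratio is therefore at most
\[
16+128n_0^2+\sum_{j\text{ active}}128\,n_j^2\exp\big(-\Omega(n_j^{1/8})\big).
\]
Each summand is $O(1/n_j)=O(2^{-j/2})$, so the total is $O(1)$.
\end{proof}

\section{Related Works}\label{sec:related}

MMS allocations of chores need not exist~\cite{ARSW}.
With full cardinal information and no incentives, a ratio of $13/11$ is attainable~\cite{HS}.
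The ordinal problem is studied in~\cite{ARSW,ALW,FH}.
It is closely tied to ordinal makespan scheduling, for which Liu, Sidney and van Vliet~\cite{LSV} gave an upper bound of $5/3$ and a lower bound of $3/2$.
The chore share and the constant $8/5$ are due to Feige and Huang~\cite{FH}.
Our contribution is to attain such guarantees under universal strategyproofness.

\paragraph{Randomized Mechanisms.}
The closest works are~\cite{ALW} and~\cite{LTWZ}.
Dealing chores at random and letting agents hand back their worst ones is an idea from the $\mathsf{RandomDecline}$ mechanism of~\cite{ALW}.
There, the returned chores may come back to the agent who returned them.
Within one lane, $\RH$ uses geometrically varying quotas, as does their $\mathsf{ConsecutivePick}$.
Lin, Tao, Wu and Zhang~\cite{LTWZ} fix truthful marginal probabilities and then decompose them into allocations in a way that depends on the reports.
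Their result and ours are incomparable: they guarantee fairness in every outcome, and we guarantee incentives in every outcome.
For goods, strategyproofness in expectation with MMS guarantees in every outcome is studied in~\cite{BFM,MTW,BF}.

\paragraph{Mechanism Design without Money.}
Strategyproof MMS approximation was introduced for goods in~\cite{ABM}.
Deterministic strategyproof rules for two agents are characterized in~\cite{ABCM} for goods and in~\cite{LTW} for chores.
Those rules already let different agents choose first in different fixed parts of the item set.
For goods and any number of agents, adding non-bossiness and neutrality leaves only serial quota rules~\cite{BM}.
Our rules are not neutral once the deal is fixed.
Halpern, Psomas and Zhang~\cite{HPZ} combine dominant strategies with fairness that holds with high probability, for goods with randomly drawn values.
In our setting the costs are arbitrary.
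Partitioning at random so that a report cannot affect its sender's options is familiar from random sampling auctions~\cite{GHW} and impartial selection~\cite{AFPT}.

\section{Discussion and Conclusion}\label{sec:conclusion}

\paragraph{Deterministic Mechanisms.}
Our results do not give a deterministic strategyproof mechanism with a constant ratio.
Removing the failure probability from Theorem~\ref{thm:main} would amount to finding one, since any seed could then be fixed (cf.~\cite{BFM}).
They do show that no single distribution of instances is hard for all deterministic rules.
By averaging, for every distribution some deterministic strategyproof rule achieves $8/5+o(1)$ with probability $1-\exp(-\Omega(n^{1/8}))$ over the instance.

\paragraph{The Exact Constant.}
Theorem~\ref{thm:free} concerns the chore share, and it does not compute $\rho^*$.
For the MMS itself, we place the optimal universally strategyproof ordinal ratio between $3/2-o(1)$ and $\rho^*+o(1)$.
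We have not optimized the error terms, and Theorem~\ref{thm:main} improves on Theorem~\ref{thm:forty} only for very large $n$.

\paragraph{Conclusion.}
A lottery over deterministic strategyproof rules can approximate the maximin share of all agents within a constant, using rankings alone.
With many agents, it approximates the chore share as well as any ordinal algorithm.
It would be interesting to know whether cardinal reports let universally strategyproof mechanisms go below $3/2$, and whether a constant guarantee is possible for goods.

\end{document}
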